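\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\title{\textbf{The sampling formula of a large seed bank tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain a sampling formula for large samples of active individuals in the seed bank coalescent with infinitely many alleles. Up to a factor that converges almost surely to a positive and finite limit, the likelihood is an explicit deformation of Ewens' formula with two parameters, $\theta$ and $\kappa$. Two models give equivalent laws to the allelic partition if they have the same $(\theta,\kappa)$, and singular laws otherwise. Thus a seed bank can always be detected from the allele counts at one locus, even if seeds do not mutate, whereas migration to an unsampled second island cannot. The information about the seed bank is of order $\log\log n$, and we give an efficient estimator and the optimal error exponent for tests. Sequence data determine all four parameters of the model.
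\end{abstract}

{\small{\bf Keywords}: Seed bank, Structured coalescent, Sampling formula, Hoppe's urn, Absolute continuity, Identifiability.}

\section{Introduction}

Many plants and microbes keep part of their population in a dormant state. This reservoir is often hard to observe, so one would like to learn about it from the genes of the active individuals. To do so, one needs the likelihood of a sample. For the Kingman coalescent with infinitely many alleles, the likelihood is given by Ewens' sampling formula \cite{Ewens}, which also shows what can be estimated and how fast.

Short periods of dormancy only slow down the Kingman coalescent, as was shown by Kaj, Krone and Lascoux \cite{KKL}, and Ewens' formula remains valid. Long periods lead to the \emph{seed bank coalescent} of Blath, Gonz\'alez Casanova, Kurt and Wilke-Berenguer \cite{BGKW}, which Lambert and Ma \cite{LM} found in a model of metapopulations. For this process there are recursions for summary statistics \cite{BEGKW}, for stationary moments \cite{BBGW} and for the likelihood \cite{BBKW}, but no closed form of the likelihood is known. Blath, Buzzoni, Koskela and Wilke Berenguer \cite{BBKW} asked whether data can separate a seed bank from the Kingman coalescent and from the two-island model, and whether they can reveal mutation in dormant individuals. They studied these questions numerically.

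Large samples were considered by Gonz\'alez Casanova, Pe\~naloza and Siri-J\'egousse \cite{GPS}. They proved that the active length of the tree is equivalent to $2\log n$, as for the Kingman coalescent. They concluded that the two models are very hard to tell apart when seeds do not mutate, and proposed sampling formulas as a finer tool. The formula they obtained describes the ancestral partition at the first activation, conditionally on the number of active lineages at that time. These quantities are not directly observed.

In this paper we find the asymptotic form of the likelihood of the observed allele counts. The error in the log-likelihood stays bounded, and this is enough to decide exactly which features of the model can be recovered from these counts. The closest result of this kind that we know is due to Joyce \cite{Joyce}, who showed that selection cannot be consistently detected in the infinite alleles model. In his setting the stationary law has an explicit density with respect to the neutral one. No such density is available here and, in fact, we prove that none exists for the seed bank. The asymptotic sampling formulas for $\Lambda$-coalescents in \cite{BBL} are laws of large numbers, and do not concern the likelihood.

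The practical message has two sides. A seed bank always leaves a trace in the allele counts, and a second island cannot imitate it. However, the information in this trace grows only like $\log\log n$, and it concerns a single combination of the parameters. Genotyping more individuals at the same locus is therefore of very limited use.

\subsection{Main results}

We start with $n$ singleton blocks, all flagged $p$ (plants). Every pair of plant blocks merges at rate 1. A plant block takes the flag $s$ (seed) at rate $c_1\geq0$, and a seed block becomes a plant at rate $c_2>0$. We also let every pair of seed blocks merge at rate $\eta\geq0$. For $c_1>0$, the case $\eta=0$ is the seed bank coalescent, and the case $\eta>0$ is the two-island coalescent sampled on the first island. The case $c_1=0$ is the Kingman coalescent.

Mutations hit plant blocks at rate $\mu>0$ and seed blocks at rate $\nu\geq0$. Two individuals carry the same allele if no mutation lies on the path joining them in the tree. This defines the \emph{allelic partition} $\Pi_n$ of $[n]=\{1,\dots,n\}$. These partitions are exchangeable and consistent in $n$, so they are the restrictions of a random partition $\Pi$ of $\N$. We call its law $\bP$. Let $K_{n,j}$ be the number of blocks of $\Pi_n$ of size $j$, and let $K_n=\sum_jK_{n,j}$.

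We attach to each model the two numbers $\theta$ and $\kappa$ given in Table \ref{table}. When seeds do not mutate, $\kappa^2=c_1/c_2$ is the size of the seed bank relative to the active population.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{2}
\begin{tabular}{|l|c|c|c|}
\hline
Model & $\theta$ & $\kappa$ & $\bP$ and the Ewens$(\theta)$ law\\ \hline
Kingman & $2\mu$ & $0$ & equal\\ \hline
Two islands & $2\mu$ & $0$ & equivalent\\ \hline
Seed bank & $2\mu+\dfrac{2c_1\nu}{c_2+\nu}$ & $\dfrac{\sqrt{c_1c_2}}{c_2+\nu}$ & singular\\ \hline
\end{tabular}
\caption{Definition of $\theta$ and $\kappa$. The last column follows from Corollary \ref{dichotomy}. Equivalent means mutually absolutely continuous.}
\label{table}
\end{table}

Set
$$g(s)=1+\frac{\kappa}{\sqrt{1+s}}\qquad\text{and}\qquad\theta_k=\theta\,g(\log(k+1)).$$
Consider Hoppe's urn \cite{Hoppe} with a slowly decreasing weight for new alleles. In this urn, individual $k+1$ joins an existing block $B$ with probability $|B|/(k+\theta_k)$, and opens a new block with probability $\theta_k/(k+\theta_k)$. Let $\bH=\bH_{\theta,\kappa}$ be the law of the resulting partition of $\N$, so that $\bH_{\theta,0}$ is the Ewens law. For $a=(a_1,\dots,a_n)$ with $\sum_jja_j=n$, define
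\begin{align}
p_n(a)&=\bP(K_{n,1}=a_1,\dots,K_{n,n}=a_n),\nonumber\\
q_n(a)&=e^{-2\theta\kappa\sqrt{\log n}}\,\frac{n!}{\theta_{(n)}}\prod_{j=1}^n\frac1{a_j!}\left[\frac\theta j\left(1+\frac{\kappa}{\sqrt{1+\log(n/j)}}\right)\right]^{a_j},\label{formula}
\end{align}
where $\theta_{(n)}=\theta(\theta+1)\cdots(\theta+n-1)$. Here is the main theorem.

\begin{thm}\label{main}
For all values of the parameters, the following hold.

i) The laws $\bP$ and $\bH_{\theta,\kappa}$ are equivalent.

ii) The limit
$$\lim_{n\to\infty}\frac{p_n(K_{n,1},\dots,K_{n,n})}{q_n(K_{n,1},\dots,K_{n,n})}$$
exists and belongs to $(0,\infty)$, $\bP$-almost surely.
\end{thm}

The limit is random in general. We do not identify its law, and none of the results below requires it.

\begin{corollary}\label{dichotomy}
Two choices of $(c_1,c_2,\mu,\nu,\eta)$ give equivalent laws to $\Pi$ if they have the same $(\theta,\kappa)$, and mutually singular laws otherwise. In particular, only functions of $(\theta,\kappa)$ can be consistently estimated from $\Pi_n$.
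\end{corollary}

For the rare alleles the unknown factor disappears, and the approximation holds in total variation. For the Kingman coalescent, \eqref{poisson} below is due to Arratia, Barbour and Tavar\'e \cite{ABT}. Throughout, $\cN$ is a standard normal variable.

\begin{thm}\label{thmrare}
Let $1\leq b_n=o(n)$, and let $Z_{n,j}$ be independent Poisson variables with means $\theta g(\log(n/j))/j$. Then
\begin{equation}\label{poisson}
\lim_{n\to\infty}\dtv\big((K_{n,j})_{j\leq b_n},(Z_{n,j})_{j\leq b_n}\big)=0.
\end{equation}
If $\log b_n/\log n\to\beta\in[0,1)$, the total variation distance between the laws of $(K_{n,j})_{j\leq b_n}$ under $\bP$ and under $\bH_{\theta,0}$ converges to
\begin{equation}\label{threshold}
\P\left(|\cN|\leq\frac\kappa2\sqrt{\theta\log\frac1{1-\beta}}\right).
\end{equation}
\end{thm}

So, with a seed bank, Ewens' formula describes the alleles with at most $b_n$ copies exactly when $b_n=n^{o(1)}$. We next turn to inference. Let
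$$G_n=\sum_{j=1}^n\frac{K_{n,j}}{\sqrt{1+\log(n/j)}}$$
and define the estimators
$$\hat\kappa_n=\frac{G_n\log n/K_n-2\sqrt{\log n}}{\log\log n},\qquad
\hat\theta_n=\frac{K_n}{\log n}\left(1-\frac{2\hat\kappa_n}{\sqrt{\log n}}\right).$$

\begin{thm}\label{thmstat}
i) Under $\bP$, the pair
$$\left(\sqrt{\log n}\,(\hat\theta_n-\theta),\ \sqrt{\log\log n}\,(\hat\kappa_n-\kappa)\right)$$
converges in distribution to two independent centered normal variables with variances $\theta$ and $1/\theta$.

ii) The estimator $\hat\kappa_n$ is efficient in the following sense. Let $(\bP_\kappa)_{\kappa\in J}$ be seed bank models with a common $\theta$, whose parameters are continuous functions of their value of $\kappa$, in an open interval $J\subset(0,\infty)$. For any estimators $T_n=T_n(\Pi_n)$ and any $x>0$,
$$\liminf_{n\to\infty}\bP_\kappa\left(\sqrt{\theta\log\log n}\,|T_n-\kappa|\leq x\right)\leq\P(|\cN|\leq x)$$
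for Lebesgue almost every $\kappa\in J$.

iii) Fix a seed bank model and $\beta\in(0,1)$. Among the tests of $\bH_{\theta,0}$ against $\bP$ that are based on $\Pi_n$ and have power at least $\beta$, the smallest level is
$$(\log n)^{-\theta\kappa^2/2+o(1)}.$$
\end{thm}

Finally, consider the infinite sites model with known ancestral states. Here one observes the set of carriers of every mutation that segregates in the sample.

\begin{thm}\label{thmsites}
Consider the seed bank coalescent with $c_1,c_2,\mu>0$ and $\nu\geq0$. There is a consistent estimator of $(c_1,c_2,\mu,\nu)$ based on the infinite sites data of $n$ plants at one locus.
\end{thm}

Let us explain informally where \eqref{formula} comes from when $\nu=0$. About $2c_1\log n$ lineages enter the seed bank close to the leaves. A sample of $i$ seeds carries a number of alleles of order $\sqrt i$, with a deterministic constant. Hence a lineage that enters the bank brings a new allele with probability of order $(\log n)^{-1/2}$. The information in this perturbation is of order $\sum_{k\leq n}1/(k\log k)$, which barely diverges. With two islands $\sqrt i$ becomes $\log i$, and the corresponding series converges.

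In Section \ref{secage} we reorder the sample so that its alleles are produced by an urn in a random environment. The environment is studied in Section \ref{secbank}, and the urn is compared with $\bH$ in Section \ref{securn}. Section \ref{secformula} completes the proof of Theorem \ref{main} and proves Theorem \ref{thmrare}. The remaining results are proved in Section \ref{secstat}. Positive constants $c,C$ may depend on the parameters and change from line to line. In almost sure statements, the constant in $O(\cdot)$ may be random.

\section{The sample in order of age}\label{secage}

We generate $\Pi_n$ by \emph{killing} each block at its first mutation and running the process until no block is left. The killed blocks are the blocks of $\Pi_n$.

Suppose that $\eta=0$. A dormant period then lasts an exponential time with parameter $c_2+\nu$. Independently of its length, it ends with a killing with probability $\nu/(c_2+\nu)$. Since seeds do not merge, this killing may as well take place at the deactivation. Therefore, the substitution
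$$(c_1,c_2,\mu,\nu)\longmapsto\left(\frac{c_1c_2}{c_2+\nu},\ c_2+\nu,\ \frac\theta2,\ 0\right)$$
leaves $\bP$ unchanged, and it also preserves $\theta$ and $\kappa$. If $c_1=0$, then $\bP=\bH_{\theta,0}$. So, in Sections \ref{secage} to \ref{securn}, we assume that $c_1>0$ and that either $\eta>0$ or $\eta=\nu=0$. In both cases $\theta=2\mu$. We write $\alpha=\theta+2c_1$.

An \emph{environment} consists of a countable set $\mathcal A$ of \emph{names}, disjoint from $\N$, and of probability measures $\omega_k$ on $[k]\cup\mathcal A$, for $k\geq0$. Integers and names are both called \emph{labels}. The \emph{urn} in this environment builds a partition of $\N$ in which some blocks carry a name. Given the first $k$ individuals, individual $k+1$
\begin{itemize}
\item joins the block of individual $j$ with probability $1/(k+\alpha)$, for each $j\leq k$;
\item opens a block with no name with probability $\theta/(k+\alpha)$;
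\item draws a label $\ell$ from $\omega_k$ with probability $2c_1/(k+\alpha)$. If $\ell\in[k]$, it joins the block of individual $\ell$. If $\ell$ is a name, it joins the block with this name, or opens it if there is none.
\end{itemize}

We now construct the environment that corresponds to the coalescent. Let $(W(t))_{t>0}$ be the pure death process started from infinity that jumps from $k$ to $k-1$ at rate $k(k-1+\alpha)/2$, for $k\geq1$. Let $t_k$ be the time of this jump. Then
\begin{equation}\label{tk}
\E[t_k]=\sum_{j\geq k}\frac2{j(j-1+\alpha)}\leq\frac Ck.
\end{equation}
We think of $1,\dots,W(t)$ as the \emph{white} lineages present at time $t$.

Given $W$, a finite family of \emph{blue} lineages evolves as follows. Each of them appears at a prescribed time as a singleton seed block. Blue blocks merge, change flag and are killed at the rates of the model. In addition, each blue plant block is \emph{absorbed} at rate 1 by each white lineage $j\leq W(t)$, and then disappears. The lineages of a block absorbed by $j$ get the label $j$. The lineages of a killed block get a common name, chosen independently and uniformly in $(0,1)$. Since $\mu>0$, every lineage eventually gets a label.

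The rates do not depend on the sizes of the blocks, so any subfamily follows the same dynamics. By Kolmogorov's theorem, we can thus define an array of labels
$$(\ell_{k,i}:\ k\in\{0,1,\dots,\infty\},\ i\geq1),$$
where the lineages of row $k<\infty$ appear at time $t_{k+1}$ and those of row $\infty$ appear at time 0. The law of the array is invariant under finite permutations within the rows. We apply de Finetti's theorem for partially exchangeable families \cite[Section 3]{Aldous}. It gives random probability measures $\omega_k$ such that, given all of them, the labels are independent and $\ell_{k,i}$ has law $\omega_k$. We write $\omega=\omega_\infty$.

For $k<\infty$, the measure $\omega_k$ charges no integer larger than $k$, because $W(t)\leq k$ for $t\geq t_{k+1}$. Lemma \ref{lemD} below shows that all these measures are purely atomic. So $(\omega_k)_{k\geq0}$ is a random environment, where $\mathcal A$ is the set of atoms in $(0,1)$ of $\omega$ and of the $\omega_k$.

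\begin{prop}\label{propage}
Let $\Pi^\circ$ be the partition built by the urn in this random environment. For every $n$, the restriction of $\Pi^\circ$ to $[n]$, relabeled by an independent uniform permutation, has the law of $\Pi_n$.
\end{prop}

The link between Hoppe's urn and the age order in the killed Kingman coalescent is classical, see \cite{DT}, and it was applied to deactivations in \cite{GPS}. Our colors are a variant of those in \cite{BGKW}.

\begin{proof}
In the killed $n$-coalescent, call a block white if it contains an individual whose lineage has never had the flag $s$, and blue otherwise. A merger with a blue block has no effect on the later dynamics of a white block. So the white blocks evolve autonomously.

Each white block has a representative, which is initially its only element. When two white blocks merge, a fair coin decides which representative retires. When a white block is killed or deactivates, its representative retires. Give rank $k$ to the individual who retires when the number of white blocks goes from $k$ to $k-1$.

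Suppose that there are $k+1$ white blocks. A given representative retires by merging into a given other one at rate $1/2$, by killing at rate $\theta/2$, and by deactivation at rate $c_1$. The total rate is $(k+1)(k+\alpha)/2$. Multiplying the transition probabilities, we see that the ranking is uniform, and that the ranking, the jump times and the fates of the different ranks are all independent. Rank $k+1$ merges into a given rank $j\leq k$, is killed, or deactivates, with respective probabilities
$$\frac1{k+\alpha},\qquad\frac{\theta}{k+\alpha},\qquad\frac{2c_1}{k+\alpha}.$$
If we start the coalescent at time $t_{n+1}$, we may take $t_n<\dots<t_1$ as the jump times.

Given the white process, the blue blocks follow the dynamics described above, with one lineage appearing at time $t_{k+1}$ for each rank $k+1$ that deactivates. So we may take $\ell_{k,1}$ as the label of this lineage, with the array independent of the ranking and of the fates. If $\ell_{k,1}=j$, rank $k+1$ has the allele of rank $j$. If $\ell_{k,1}$ is a name, it has the allele created by the corresponding mutation. Given the environment, the $\ell_{k,1}$ are independent with laws $\omega_k$. Hence the partition of the ranks is the one built by the urn.
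\end{proof}

\section{The alleles stored in the seed bank}\label{secbank}

Let $\omega$ be a probability measure on $\N\cup\mathcal A$, and take an i.i.d.\ sequence with law $\omega$. Its \emph{missing mass} $u(i)$ is the total $\omega$-mass of the names that do not occur among the first $i$ terms. We say that an environment is \emph{regular} if, for some such $\omega$,
\begin{equation}\label{R1}
\sum_{k\geq1}\frac{\varepsilon_k}k<\infty,\qquad\text{where }\varepsilon_k=\dtv(\omega_k,\omega),
\end{equation}
and, almost surely,
\begin{equation}\label{R2}
u(i)=\frac{\theta\kappa}{\sqrt{2c_1i}}+O\big(i^{-1/2-1/80}\big).
\end{equation}

\begin{prop}\label{propreg}
The environment of Section \ref{secage} is almost surely regular.
\end{prop}

We take $\omega=\omega_\infty$. Lemma \ref{lemu} will give \eqref{R2} and Lemma \ref{lemTV} will give \eqref{R1}. Both rest on the following estimate. Let $D_{k,i}$ be the number of distinct names among $\ell_{k,1},\dots,\ell_{k,i}$. Put $D_i=D_{\infty,i}$ and $\gamma=\theta\kappa\sqrt{2/c_1}$.

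\begin{lemma}\label{lemD}
For $i\geq2$ and $k\leq\infty$, we have $\E[D_{k,i}]\leq C\sqrt{i\log i}$. In particular, every $\omega_k$ is almost surely purely atomic. Moreover,
\begin{equation}\label{Di}
\E\big|D_i-\gamma\sqrt i\big|\leq Ci^{2/5}.
\end{equation}
\end{lemma}

\begin{proof}
A diffuse part of $\omega_k$ would make $D_{k,i}$ grow linearly, so the second claim follows from the first. Note that $D_{k,i}$ is the number of killings in the system formed by the first $i$ lineages of row $k$.

Suppose first that $\eta>0$, so that $\gamma=0$. When there are $L\geq3$ blue blocks, at least half of them have the same flag, and mergers occur at rate at least $cL^2$. Killings occur at rate at most $CL$. Hence $\E[D_{k,i}]\leq2+\sum_{L=3}^iC/L\leq C\log i$, which proves the lemma in this case.

Now suppose that $\eta=\nu=0$, so that $\gamma=\theta\sqrt{2/c_2}$. Let $N(t)$ and $M(t)$ be the numbers of blue plant and seed blocks, with time counted from the appearance of the row.

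i) We begin with bounds that hold for every row. The sum $N+M$ starts at $i$ and decreases at rate at least $N(N-1+\theta)/2\geq cN^2$. Thus,
\begin{equation}\label{N2}
\E\int_0^\infty N^2\,dt\leq Ci.
\end{equation}
A single lineage is still present at time $t$ with probability at most $Ce^{-ct}$, so $\E[N(t)]\leq Cie^{-ct}$. Define
$$x(t)=\sqrt{2c_2i}\,e^{-c_2t/2},$$
and take $T=C_0\log i$, with $C_0$ so large that $\int_T^\infty(\E[N]+x)\,dt\leq C$. By \eqref{N2} and the Cauchy--Schwarz inequality on $[0,T]$,
\begin{equation}\label{N1}
\E\int_0^\infty N\,dt\leq C\sqrt{i\log i}.
\end{equation}
Killings occur at rate $\theta N/2$, and the first claim follows.

ii) From now on we consider row $\infty$, and we show that $N$ is close to $x$. The process $Z=N-x$ has jumps $\pm1$ and drift
$$c_2M-\binom N2-\Big(\frac\alpha2+W\Big)N+\frac{c_2x}2=-\frac12Z(N+x)+r,$$
where
$$r=c_2\big(M-ie^{-c_2t}\big)+\frac{1-\alpha}2N-WN+\frac{c_2x}2.$$
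We claim that
\begin{equation}\label{rest}
\E\int_0^T|r|\,dt\leq Ci^{3/4}.
\end{equation}
The number of seeds that have not activated by time $t$ is binomial with parameters $i$ and $e^{-c_2t}$. The number of other seeds is at most the total number of deactivations, whose mean is $c_1\E\int_0^\infty N\,dt$. Hence $\E|M(t)-ie^{-c_2t}|\leq C\sqrt{i\log i}$. Together with \eqref{N1}, this handles all the terms of $r$ except $WN$.

For this term, let $m=\lceil\sqrt i\rceil$. The quantity $\E\int_0^{t_m}WN\,dt$ is the mean number of absorptions before $t_m$. It is at most the mean number of lineages that have activated by then, and so at most $c_2i\,\E[t_m]\leq C\sqrt i$. Also,
$$\E\int_{t_m}^\infty W^2\,dt=\sum_{j=1}^{m-1}\frac{2j}{j-1+\alpha}\leq C\sqrt i.$$
By \eqref{N2} and the Cauchy--Schwarz inequality, $\E\int_{t_m}^\infty WN\,dt\leq Ci^{3/4}$. This proves \eqref{rest}.

Let $f(z)=(z^2+\sqrt i)^{1/2}$, so that $|f'|\leq1$ and $0\leq f''\leq i^{-1/4}$. The number of jumps of $N$ is twice the number of activations, and its mean is at most $Ci$ by \eqref{N1}. Dynkin's formula and a second order Taylor bound give
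$$0\leq\E[f(Z(T))]\leq f(Z(0))-\frac12\,\E\int_0^T\frac{Z^2(N+x)}{f(Z)}\,dt+\E\int_0^T|r|\,dt+Ci^{3/4}.$$
We have $f(Z(0))\leq C\sqrt i$, $N+x\geq|Z|$ and $z^2\leq\sqrt i+\sqrt2|z|^3/f(z)$. It follows that $\E\int_0^TZ^2\,dt\leq Ci^{3/4}$, and therefore
\begin{equation}\label{Zsmall}
\E\int_0^\infty|N-x|\,dt\leq Ci^{3/8}\sqrt{\log i}.
\end{equation}

iii) The difference $D_i-\frac\theta2\int_0^\infty N\,dt$ is the terminal value of a compensated counting process. Its second moment is $\frac\theta2\E\int_0^\infty N\,dt\leq C\sqrt{i\log i}$. Since $\frac\theta2\int_0^\infty x\,dt=\gamma\sqrt i$, the bound \eqref{Zsmall} gives \eqref{Di}.
\end{proof}

\begin{lemma}\label{lemu}
Almost surely, $\omega$ satisfies \eqref{R2}.
\end{lemma}

\begin{proof}
Write $y_a=\omega(a)$ for $a\in\mathcal A$, and set
$$\Phi(i)=\E[D_i\mid\omega]=\sum_a\big(1-(1-y_a)^i\big),\qquad\phi(i)=\Phi(i+1)-\Phi(i)=\sum_ay_a(1-y_a)^i.$$
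By \eqref{Di}, $\P(|\Phi(i)-\gamma\sqrt i|>i^{9/20})\leq Ci^{-1/20}$. This is summable along $i_m=m^{40}$. Since $\Phi$ is nondecreasing and $i_{m+1}/i_m=1+O(i_m^{-1/40})$, the Borel--Cantelli lemma gives
$$\Phi(i)=\gamma\sqrt i+O(i^{1/2-1/40})$$
almost surely. As $\phi$ is nonincreasing,
$$\frac{\Phi(i+h)-\Phi(i)}h\leq\phi(i)\leq\frac{\Phi(i)-\Phi(i-h)}h.$$
Taking $h=\lfloor i^{1-1/80}\rfloor$, we get $\phi(i)=\gamma/(2\sqrt i)+O(i^{-1/2-1/80})$.

Given $\omega$, the variable $u(i)$ has mean $\phi(i)$. The events that two different names are missing are negatively correlated. So its variance is at most
$$\sum_ay_a^2(1-y_a)^i\leq\frac Ci\,\phi(\lfloor i/2\rfloor)=O(i^{-3/2}).$$
By Chebyshev's inequality and the Borel--Cantelli lemma, $|u(i_m)-\phi(i_m)|\leq i_m^{-5/8}$ for all large $m$. Since $u$ is nonincreasing and $\gamma/2=\theta\kappa/\sqrt{2c_1}$, we obtain \eqref{R2}.
\end{proof}

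\begin{lemma}\label{lemTV}
For $k\geq1$, we have $\E[\dtv(\omega_k,\omega)]\leq Ck^{-1/4}$. In particular, \eqref{R1} holds almost surely.
\end{lemma}

\begin{proof}
By conditional independence,
$$\E\sum_\ell(\omega_k(\ell)-\omega(\ell))^2=\P(\ell_{k,1}=\ell_{k,2})+\P(\ell_{\infty,1}=\ell_{\infty,2})-2\P(\ell_{k,1}=\ell_{\infty,1}).$$
Each of these probabilities concerns a system of two lineages. Given $W$, this system makes no transition before $t_{k+1}$ with probability at least $1-Ct_{k+1}$. On that event it consists of two seed blocks at time $t_{k+1}$. By the Markov property and \eqref{tk}, the three probabilities differ by at most $C/k$. So the left-hand side is at most $C/k$.

Next, $\ell_{\infty,1}$ can be an integer larger than $m$ only if its lineage activates before $t_{m+1}$. This has probability at most $C/m$. The mean number of distinct labels among $\ell_{\infty,1},\dots,\ell_{\infty,i}$ is therefore at most $\E[D_i]+m+Ci/m$, which is at most $C\sqrt i$ for $m=\lceil\sqrt i\rceil$. Since $1-(1-y)^i\geq iy/2$ for $y\leq1/i$, we deduce that
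$$\E\sum_{\ell:\,\omega(\ell)\leq1/i}\omega(\ell)\leq Ci^{-1/2}.$$
At most $i$ labels have $\omega(\ell)>1/i$. Applying the Cauchy--Schwarz inequality to these labels, we get
$$\E[\dtv(\omega_k,\omega)]=\E\sum_\ell(\omega(\ell)-\omega_k(\ell))^+\leq Ci^{-1/2}+C\sqrt{i/k}.$$
It remains to take $i=\lceil\sqrt k\rceil$.
\end{proof}

\section{Comparison with Hoppe's urn}\label{securn}

The main step towards part i) of Theorem \ref{main} is the following result, in which the environment is fixed.

\begin{prop}\label{propurn}
In a regular environment, the law of the partition built by the urn, with the names erased, is equivalent to $\bH$.
\end{prop}

We use the criterion of Kabanov, Liptser and Shiryaev \cite[Chapter VII, \S6]{Shiryaev}. Let $P$ and $Q$ be two laws for a sequence of discrete random variables, which are equivalent on every finite number of steps. Let $\Delta_k=\sum_o(\sqrt{P_k(o)}-\sqrt{Q_k(o)})^2$, where $P_k$ and $Q_k$ are the conditional laws of step $k+1$ given the first $k$ steps. Then $P\ll Q$ if and only if $\sum_k\Delta_k<\infty$, $P$-almost surely.

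Here a step records the block chosen by the new individual and, if this block is new, its name or the absence of a name. Let $P$ be the law of the urn. After $k$ steps, let $U_k$ be the $\omega_k$-mass of the unused names. For a block $B$, let $e_k(B)$ be the $\omega_k$-mass of the elements of $B$ together with its name, if it has one. Under $P$, individual $k+1$ joins $B$ or opens a new block with respective probabilities
$$\frac{|B|+2c_1e_k(B)}{k+\alpha}\qquad\text{and}\qquad\frac{\theta+2c_1U_k}{k+\alpha}.$$
A new block receives the unused name $a$ with probability $2c_1\omega_k(a)/(\theta+2c_1U_k)$, and no name with the remaining probability.

Define $Q$ by choosing the block with the rule of $\bH$, and naming a new block with the same rule as under $P$. The two laws allow the same transitions, and under $Q$ the partition has law $\bH$.

For nonzero vectors of a Hilbert space, $\big\|x/\|x\|-z/\|z\|\big\|\leq2\|x-z\|/\|z\|$. We apply this to the square roots of the weights used by $P$ and $Q$ to choose the block. Since the naming rule is the same, we get, for $k\geq1$,
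\begin{equation}\label{hellinger}
\Delta_k\leq\frac Ck\sum_B\frac{e_k(B)}{|B|}+\frac Ck\left(2c_1U_k-\frac{\theta\kappa}{\sqrt{1+\log(k+1)}}\right)^2.
\end{equation}
The next two lemmas show that both terms are summable, almost surely under $P$ and under $Q$. By the criterion, $P$ and $Q$ are then equivalent, which proves Proposition \ref{propurn}.

\begin{lemma}
Under $P$ and under $Q$, the first term of \eqref{hellinger} is almost surely summable.
\end{lemma}

\begin{proof}
For a label $\ell$, let $n_\ell(k)$ be the size, after $k$ steps, of the block that contains individual $\ell$ or carries the name $\ell$. Put $n_\ell(k)=\infty$ if there is no such block. Then
$$\sum_B\frac{e_k(B)}{|B|}=\sum_\ell\frac{\omega_k(\ell)}{n_\ell(k)}\leq\varepsilon_k+\sum_\ell\frac{\omega(\ell)}{n_\ell(k)}.$$
Under both laws, a block of size $j$ grows at step $k+1$ with conditional probability at least $cj/k$. It leaves the size $j$ at most once, so
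$$\E\sum_{k\geq1}\frac{cj}k\mathbf 1_{\{n_\ell(k)=j\}}\leq1.$$
Dividing by $j^2$ and summing over $j$ gives $\E\sum_k1/(kn_\ell(k))\leq C$, uniformly in $\ell$. We conclude by summing against $\omega(\ell)$ and using \eqref{R1}.
\end{proof}

\begin{lemma}
Under $P$ and under $Q$, almost surely,
\begin{equation}\label{Uk}
2c_1U_k=\frac{\theta\kappa}{\sqrt{\log k}}+O\left((\log k)^{-1/2-1/80}+\varepsilon_k\right).
\end{equation}
Consequently, the second term of \eqref{hellinger} is almost surely summable.
\end{lemma}

\begin{proof}
Given the first $k$ steps, an unused name $a$ is given out at step $k+1$ with probability $h_k\omega_k(a)$, where
$$h_k=\frac{2c_1}{k+\alpha}\ \text{ under }P,\qquad h_k=\frac{2c_1\theta_k}{(k+\theta_k)(\theta+2c_1U_k)}\ \text{ under }Q.$$
In both cases, for $k\geq2$,
\begin{equation}\label{hk}
\frac ck\leq h_k\leq\frac Ck\qquad\text{and}\qquad\left|h_k-\frac{2c_1}k\right|\leq\frac Ck\left(U_k+\frac1{\sqrt{\log k}}\right).
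\end{equation}
Choose a deterministic $k_0\geq2$ such that $h_k\leq1$ for all $k\geq k_0$.

We construct the process using an i.i.d.\ list with law $\omega$, independent of the first $k_0$ steps. At step $k+1$, for $k\geq k_0$, toss a coin with success probability $h_k$. In case of success, read the next entry of the list. From it produce, by maximal coupling, a label with law $\omega_k$, which differs from the entry with probability $\varepsilon_k$. If this label is an unused name, individual $k+1$ opens a block with this name. In all other cases, draw the step from its law conditioned on no name being given out. This construction has the correct transition probabilities.

Let $I_k$ be the number of entries read in the first $k$ steps. The martingale $I_k-\sum_{k_0\leq j<k}h_j$ has increments with variance at most $C/k$. Since $\sum_k k^{-1}(\log k)^{-4/3}<\infty$, the martingale convergence theorem and Kronecker's lemma give
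\begin{equation}\label{Ik}
I_k=\sum_{k_0\leq j<k}h_j+O\big((\log k)^{2/3}\big)
\end{equation}
almost surely. In particular, $I_k\geq c\log k$ for large $k$.

By \eqref{R1}, the label differs from the entry only finitely many times. So the set of used names and the set of names among the first $I_k$ entries agree outside a finite random set that does not depend on $k$. A name of this finite set with $\omega(a)>0$ occurs infinitely often in the list, and hence eventually belongs to both sets. Thus, for large $k$, the $\omega$-mass of the unused names equals $u(I_k)$, where $u$ is the missing mass of the list. This gives
\begin{equation}\label{Uu}
|U_k-u(I_k)|\leq\varepsilon_k.
\end{equation}

From \eqref{R2} and \eqref{Uu}, we first get $U_k=O((\log k)^{-1/2}+\varepsilon_k)$. Inserting this in \eqref{hk} and \eqref{Ik}, and using \eqref{R1}, we find
$$I_k=2c_1\log k+O\big((\log k)^{2/3}\big).$$
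A second use of \eqref{R2} and \eqref{Uu} yields \eqref{Uk}. The last claim follows because $\sum_kk^{-1}(\log k)^{-1-1/40}$ and $\sum_k\varepsilon_k^2/k$ are finite.
\end{proof}

It remains to go back from the age order to the order of sampling.

\begin{proof}[Proof of Theorem \ref{main}, part i)]
Write $\approx$ for equivalence of measures, and let $\bP^\circ$ be the law of $\Pi^\circ$. By Propositions \ref{propreg} and \ref{propurn}, $\bP^\circ$ is a mixture of laws equivalent to $\bH$. Hence $\bP^\circ\approx\bH$.

Fix a measure $\omega$ satisfying \eqref{R2}, and move all its mass on $\N$ to one additional name. The resulting measure $\omega'$ still satisfies \eqref{R2}. So the constant environment $\omega_k=\omega'$ is regular, and the law $\mathbf B$ of its partition satisfies $\mathbf B\approx\bH$. This last urn is the Blackwell--MacQueen urn \cite{BM} whose base measure is $2c_1\omega'$ plus a diffuse measure of mass $\theta$. Its partition is exchangeable. It is also almost surely \emph{proper}, meaning that its blocks have asymptotic frequencies that sum to one. By equivalence, $\Pi^\circ$ is almost surely proper too.

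For a proper partition $\pi$, let $\mathcal K(\pi,\cdot)$ be the law of the partition obtained by i.i.d.\ sampling from the frequencies of $\pi$. By Proposition \ref{propage} and consistency, $\Pi_n$ has the law of the partition induced by $\Pi^\circ$ on $n$ elements drawn without replacement from $[m]$, for any $m\geq n$. Letting $m\to\infty$, we get $\bP=\bP^\circ\mathcal K$. By exchangeability, the same argument gives $\mathbf B=\mathbf B\mathcal K$. Since Markov kernels preserve equivalence,
$$\bP=\bP^\circ\mathcal K\approx\mathbf B\mathcal K=\mathbf B\approx\bH,$$
as required.
\end{proof}

\section{Sampling formula}\label{secformula}

We return to general parameters. We now know that almost sure statements, and limits in probability, are the same under $\bP$ and $\bH$. Moreover, the density $d\bP/d\bH$ is the limit in $L^1(\bH)$ of its conditional expectations given $\Pi_m$. Denoting the $L^1$ error by $\delta_m$, we have, for every event $A$,
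\begin{equation}\label{transfer}
\Big|\bP(A)-\sum_\pi\bP(\Pi_m=\pi)\,\bH(A\mid\Pi_m=\pi)\Big|\leq\delta_m,\qquad\delta_m\to0.
\end{equation}
Let $\xi_k$ be the indicator that $k$ is the least element of its block, and let $w_k=(1+\log k)^{-1/2}$. Under $\bH$, the variable $\xi_k$ is independent of $\Pi_{k-1}$, and
\begin{equation}\label{xi}
\E[\xi_k]=\frac{\theta_{k-1}}{k-1+\theta_{k-1}}=\frac{\theta(1+\kappa w_k)}k+O(k^{-2}).
\end{equation}

\subsection{The likelihood}

The likelihood under $\bH$ depends on the least elements of the blocks. The next lemma allows us to replace them with functions of the block sizes.

\begin{lemma}\label{lemsize}
Almost surely, every block of $\Pi$ has a positive asymptotic frequency. Moreover, if $f:[0,\infty)\to\mathbb R$ satisfies $|f'(s)|\leq C(1+s)^{-3/2}$, then
$$\sum_{B\in\Pi_n}\big[f(\log(n/|B|))-f(\log\min B)\big]$$
converges almost surely to a finite limit.
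\end{lemma}

\begin{proof}
We work under $\bH$. Given $\xi_k=1$, let $X_k(n)$ be the size of the block of $k$ in $\Pi_n$, for $n\geq k$. It starts at 1 and increases at step $n+1$ with probability $X_k(n)/(n+\theta_n)$. Hence $kX_k(n)/n$ is a positive supermartingale started at 1. Also,
$$\frac{\Gamma(X_k(n)-1/2)}{\Gamma(X_k(n))}\prod_{i=k}^{n-1}\left(1-\frac1{2(i+\theta_i)}\right)^{-1}$$
is a positive martingale started at $\sqrt\pi$, and it is at least $c\,(n/(kX_k(n)))^{1/2}$. It follows that $X_k(n)/n$ has a positive limit. The maximal inequality gives, for $x\geq1$,
$$\bH\left(\sup_{n\geq k}\Big|\log\frac n{X_k(n)}-\log k\Big|>\log x\ \Big|\ \xi_k=1\right)\leq Cx^{-1/2}.$$
Take $x=(\log k)^4$. By \eqref{xi} and the Borel--Cantelli lemma, the supremum is at most $4\log\log k$ for all but finitely many $k$ with $\xi_k=1$. For these $k$, the corresponding term of the sum is bounded, uniformly in $n$, by $C\xi_k(\log k)^{-3/2}\log\log k$. These bounds have summable expectations. Since each term converges as $n\to\infty$, the result follows by dominated convergence.
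\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part ii)]
For a partition $\pi$ of $[n]$,
$$\bH(\Pi_n=\pi)=\prod_{k=0}^{n-1}\frac1{k+\theta_k}\prod_{B\in\pi}\theta g(\log\min B)\,(|B|-1)!.$$
Let $a$ be the vector of block counts of $\pi$. There are $n!/\prod_j(j!^{a_j}a_j!)$ partitions with these counts, and they are equally likely under $\bP$. Therefore,
$$\frac{p_n(a)}{q_n(a)}=\frac{\bP(\Pi_n=\pi)}{\bH(\Pi_n=\pi)}\times\prod_{B\in\pi}\frac{g(\log\min B)}{g(\log(n/|B|))}\times e^{2\theta\kappa\sqrt{\log n}}\prod_{k=0}^{n-1}\frac{k+\theta}{k+\theta_k}.$$
We evaluate this at the observed partition, and check that each of the three factors has a limit in $(0,\infty)$. The first converges to $d\bP/d\bH$, which is positive and finite by part i). The second is handled by Lemma \ref{lemsize} with $f=\log g$. For the third, note that
$$\log\frac{k-1+\theta_{k-1}}{k-1+\theta}=\frac{\theta\kappa w_k}k+O(k^{-2}),$$
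and that $\sum_{k\leq n}w_k/k-2\sqrt{\log n}$ converges.
\end{proof}

\subsection{The rare alleles}

We embed the urn in a birth process with immigration, as Tavar\'e \cite{Tavare} did for constant $\theta$.

\begin{proof}[Proof of Theorem \ref{thmrare}]
Fix a large $m$, and call a block \emph{recent} if it does not meet $[m]$. By Lemma \ref{lemsize}, with probability tending to one as $n\to\infty$, all blocks of $\Pi_n$ with at most $b_n$ elements are recent. Under $\bH$, the recent blocks are independent of $\Pi_m$. By \eqref{transfer}, their laws under $\bP$ and $\bH$ are within $\delta_m$ in total variation. So it suffices to prove \eqref{poisson} for the recent blocks under $\bH$, letting first $n\to\infty$ and then $m\to\infty$.

i) Start at time $\log m$ with $m$ individuals. Let every individual give birth in its own family at rate 1. Let new families arrive at rate $\theta_N$ when the population size is $N$. The jump chain of this process is the urn.

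Consider a second process, in which new families arrive at rate $\theta g(s)$ at time $s$. Write its size as $N(s)=O(s)+V(s)$, where $O$ counts the initial families and $V$ the recent ones. The martingale $e^{-s}O(s)$ has mean 1 and variance at most $1/m$. The submartingale $e^{-s}V(s)$ has mean at most $C/m$. By the maximal inequalities, as $m\to\infty$,
\begin{equation}\label{yule}
\sup_s|e^{-s}O(s)-1|\to0\ \text{ in probability},\qquad m\sup_se^{-s}V(s)\ \text{ is tight}.
\end{equation}
Couple the two processes so that they separate at rate $\theta|g(\log(N(s)+1))-g(s)|$. While $|\log(N(s)+1)-s|\leq1$, this rate is at most $Cs^{-3/2}$. By \eqref{yule}, the probability that they ever separate tends to 0 as $m\to\infty$. We may thus work with the second process.

ii) Let $Y_j(s)$ be the number of recent families of size $j$, and let $Y=(Y_j)_{j\geq1}$. This process is independent of $O$. We need the law of $Y$ when the population size is $n$.

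For $k\geq m$, the time at which $O$ leaves the state $k$ has density
$$\chi_k(s)=k\,\P(O(s)=k)=m\binom km(me^{-s})^m(1-me^{-s})^{k-m}.$$
Put $\chi_k=0$ for $k<m$. Let $S$ be the time at which $O$ leaves $n$. For a configuration $y$, write $|y|=\sum_jjy_j$. The process $(Y,O)$ visits the state $(y,n-|y|)$ at most once, and leaves it at rate $n+\theta g(s)$. So the probability of a visit is
\begin{align*}
\int\P(Y(s)=y)\,&\P(O(s)=n-|y|)\,(n+\theta g(s))\,ds\\
&\geq\int\P(Y(s)=y)\,\chi_{n-|y|}(s)\,ds=\E\big[\mathbf 1_{\{Y(S)=y\}}\,\rho\big],
\end{align*}
where $\rho=\chi_{n-V(S)}(S)/\chi_n(S)$. Hence the law of $Y$ at population size $n$ is within $\E[(1-\rho)^+]$ of the law of $Y(S)$ in total variation. If $V(S)\leq n-m$, then
$$\rho\geq\left(1-\frac{V(S)}{n-m}\right)^m\exp\big\{me^{-S}V(S)\big\}.$$
By \eqref{yule}, in our iterated limit $ne^{-S}\to1$ in probability and $mV(S)/n$ is tight. So the right-hand side tends to 1 in probability, and $\E[(1-\rho)^+]\to0$.

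iii) A family of age $r$ has size $j$ with probability $e^{-r}(1-e^{-r})^{j-1}$. Therefore, given $S=s$, the $Y_j(S)$ are independent Poisson variables with means
$$\lambda_j(s)=\frac\theta j\,\E\big[g(s-E_j)\mathbf 1_{\{E_j\leq s-\log m\}}\big],$$
where $E_j$ is the maximum of $j$ independent standard exponential variables. We have $\P(E_j>x)\leq je^{-x}$ and $\P(|E_j-\log j|>x)\leq2e^{-x}$. Recall that $g$ is bounded and that $|g'(s)|\leq C(1+s)^{-3/2}$. Split the expectation according to whether $|E_j-\log j|\leq\frac12\log(n/j)$. Uniformly in $|s-\log n|\leq1$, we obtain
$$\sum_{j\leq b_n}\Big|\lambda_j(s)-\frac\theta jg(\log(n/j))\Big|\leq C\sum_{j\leq b_n}\frac1j\left(\frac{jm}n+\frac1{(1+\log(n/j))^{3/2}}\right).$$
The right-hand side is at most $Cmb_n/n+C(\log(n/b_n))^{-1/2}$, which tends to 0. The left-hand side bounds the total variation distance between the two Poisson vectors. This proves \eqref{poisson}.

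iv) Apply \eqref{poisson} both to the given model and to the Kingman coalescent with the same $\theta$. We are left with two Poisson vectors, with means $\theta(1+z_j)/j$ and $\theta/j$, where $z_j=\kappa(1+\log(n/j))^{-1/2}$. We have $\max_{j\leq b_n}z_j\to0$ and
$$\sum_{j\leq b_n}\frac{\theta z_j^2}j\longrightarrow v:=\theta\kappa^2\log\frac1{1-\beta}.$$
By the central limit theorem, the log-likelihood ratio converges in distribution, under the second law, to $\sqrt v\cN-v/2$. So the total variation distance converges to $\E[(1-e^{\sqrt v\cN-v/2})^+]=\P(|\cN|\leq\sqrt v/2)$, which is \eqref{threshold}.
\end{proof}

\section{Detecting the seed bank}\label{secstat}

\subsection{Allele counts}

\begin{proof}[Proof of Theorem \ref{thmstat}]
i) We have $K_n=\sum_{k\leq n}\xi_k$. By Lemma \ref{lemsize}, $G_n=G_n'+O(1)$ almost surely, where $G'_n=\sum_{k\leq n}w_k\xi_k$. Under $\bH$, \eqref{xi} gives
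\begin{align*}
\E[K_n]&=\theta\log n+2\theta\kappa\sqrt{\log n}+O(1),&\mathrm{Var}(K_n)&\sim\theta\log n,\\
\E[G'_n]&=2\theta\sqrt{\log n}+\theta\kappa\log\log n+O(1),&\mathrm{Var}(G'_n)&\sim\theta\log\log n,
\end{align*}
and the covariance is $O(\sqrt{\log n})$. By Lindeberg's theorem, the standardized pair converges to two independent standard normal variables. The same is true conditionally on $\Pi_m$, for any fixed $m$. By \eqref{transfer}, it is true under $\bP$.

In particular, $\sqrt{\log n}\,(K_n/\log n-\theta)$ and $G_n/\sqrt{\log n}$ are tight. Hence $G_n\log n/K_n-G'_n/\theta$ is tight, and
$$\sqrt{\log\log n}\,(\hat\kappa_n-\kappa)-\frac{G_n'-\E[G_n']}{\theta\sqrt{\log\log n}}\longrightarrow0$$
in probability, the expectation being taken under $\bH$. Since $\hat\kappa_n\to\kappa$, we also get
$$\sqrt{\log n}\,(\hat\theta_n-\theta)-\frac{K_n-\E[K_n]}{\sqrt{\log n}}\longrightarrow0$$
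in probability. This proves i).

ii) We use Le Cam's method of local asymptotic normality \cite{LY} for the laws $\bH_{\theta,\kappa}$, and then transfer the bound. Let
$$v_n=(\theta\log\log n)^{-1/2}\qquad\text{and}\qquad F_n(\kappa)=\{|T_n-\kappa|\leq xv_n\}.$$
Fix a partition $\pi$ of $[m]$, and write $\bH^\pi_\kappa=\bH_{\theta,\kappa}(\,\cdot\mid\Pi_m=\pi)$. Let $L_n(z)$ be the likelihood ratio of $\Pi_n$ under $\bH^\pi_{\kappa+zv_n}$ with respect to $\bH^\pi_\kappa$. With $d_k=w_k/(1+\kappa w_k)$,
$$\log L_n(z)=\sum_{m<k\leq n}\Big[\xi_k\log(1+zv_nd_k)-\log\big(1+zv_nd_k\E[\xi_k]\big)\Big].$$
We have $v_n^2\sum_{k\leq n}d_k^2\E[\xi_k]\to1$. A Taylor expansion then shows that, under $\bH^\pi_\kappa$, the difference $\log L_n(z)-z\cN_n+z^2/2$ tends to 0 in probability. Here $\cN_n=v_n\sum_{m<k\leq n}d_k(\xi_k-\E[\xi_k])$ converges in distribution to $\cN$. Both $L_n(z)$ and its limit have mean one, so $L_n(z)$ is uniformly integrable.

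Take $x'>x$ and $z_i=2x'i$, for $i=1,\dots,r$. The events $F_n(\kappa+z_iv_n)$ are disjoint. Thus,
$$\sum_{i=1}^r\bH^\pi_{\kappa+z_iv_n}\big(F_n(\kappa+z_iv_n)\big)\leq\E\big[\max_iL_n(z_i)\big].$$
The right-hand side converges to
$$\int_{\mathbb R}\max_i\frac{e^{-(y-z_i)^2/2}}{\sqrt{2\pi}}\,dy=1+(r-1)\P(|\cN|\leq x').$$
Multiply by a bounded measurable function $\psi(\kappa)\geq0$ with compact support in $J$, and integrate over $\kappa$. Translations are continuous in $L^1$, so each of the $r$ integrals on the left differs by $o(1)$ from the one with $z_i=0$. Divide by $r$, and let $r\to\infty$ and $x'\downarrow x$. We obtain
$$\limsup_{n\to\infty}\int\psi(\kappa)\,\bH^\pi_\kappa(F_n(\kappa))\,d\kappa\leq\P(|\cN|\leq x)\int\psi(\kappa)\,d\kappa.$$
Now let $E\subset J$ be compact, with Lebesgue measure $|E|$. Take $\psi(\kappa)=\mathbf 1_E(\kappa)\bP_\kappa(\Pi_m=\pi)$ and sum over $\pi$. By \eqref{transfer},
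$$\limsup_{n\to\infty}\int_E\bP_\kappa(F_n(\kappa))\,d\kappa\leq|E|\,\P(|\cN|\leq x)+\int_E\delta_m(\kappa)\,d\kappa.$$
The function $\delta_m$ is measurable, being a limit of finite sums of continuous functions. It is bounded by 2 and tends to 0 pointwise. So the last integral vanishes as $m\to\infty$. Since $E$ is arbitrary, Fatou's lemma gives ii).

iii) Let $\Lambda_n$ be the log-likelihood ratio of $\Pi_n$ under $\bP$ with respect to $\bH_{\theta,0}$. By Theorem \ref{main}, almost surely,
$$\Lambda_n=\sum_{k\leq n}\Big[\xi_k\log(1+\kappa w_k)-\frac{\theta\kappa w_k}k\Big]+O(1).$$
Under $\bH$, the sum has variance $O(\log\log n)$ and mean
$$\sum_{k\leq n}\frac\theta k\big[(1+\kappa w_k)\log(1+\kappa w_k)-\kappa w_k\big]+O(1)=\frac{\theta\kappa^2}2\log\log n+O(1).$$
Fix $\varepsilon>0$ and set $\lambda_n^\pm=(\theta\kappa^2/2\pm\varepsilon)\log\log n$. Then $\bP(\lambda_n^-\leq\Lambda_n\leq\lambda_n^+)\to1$. The test that rejects when $\Lambda_n\geq\lambda_n^-$ has power tending to one and level at most $e^{-\lambda_n^-}$. Conversely, a rejection region $A$ with $\bP(A)\geq\beta$ satisfies
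$$\bH_{\theta,0}(A)\geq e^{-\lambda_n^+}\,\bP(A,\ \Lambda_n\leq\lambda_n^+)\geq e^{-\lambda_n^+}(\beta-o(1)).$$
As $\varepsilon$ is arbitrary, this proves iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{dichotomy}]
If the two pairs $(\theta,\kappa)$ agree, both laws are equivalent to $\bH_{\theta,\kappa}$. If they differ, choose a subsequence along which $(\hat\theta_n,\hat\kappa_n)$ converges almost surely under both laws. The two limits are different constants, so the laws are singular.
\end{proof}

\subsection{Sequence data}

In this subsection $c_1>0$, $\eta=0$, and blocks are not killed. Let $N(t)$ and $M(t)$ be the numbers of plant and seed blocks of the $n$-coalescent, and let $\sigma_n$ be the first time that $N+M=1$. Theorems 4.1 and 4.2 of \cite{GPS} state that, in probability,
\begin{equation}\label{lengths}
\frac1{\log n}\int_0^{\sigma_n}N(t)\,dt\to2\qquad\text{and}\qquad\frac1{\log n}\int_0^{\sigma_n}M(t)\,dt\to\frac{2c_1}{c_2}.
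\end{equation}
We also need the height of the tree. Its mean has order $\log\log n$ \cite{BGKW}. For samples containing a positive fraction of seeds, the height was compared with the longest dormant period in \cite{FGN}. We include a short proof of the version needed here.

\begin{lemma}\label{lemheight}
We have $\sigma_n/\log\log n\to1/c_2$ in probability.
\end{lemma}

\begin{proof}
Color the blocks as in the proof of Proposition \ref{propage}. Independently for $2\leq k\leq n$, the passage from $k$ to $k-1$ white blocks is a deactivation with probability $2c_1/(k-1+2c_1)$. With probability tending to one, there are at least $c_1\log n$ such deactivations. They start independent exponential dormant periods with parameter $c_2$, all of which end before $\sigma_n$. The longest of them gives the lower bound.

For the upper bound, note that the number of white blocks is dominated by that of a Kingman coalescent. The number of blue blocks is at most the number of deactivations of white blocks. Thus $\E[N(1)+M(1)]\leq C\log n$. Fix $\varepsilon\in(0,1)$. The drift of $M+\varepsilon N$ is
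$$(1-\varepsilon)(c_1N-c_2M)-\varepsilon\binom N2\leq-c_2(1-\varepsilon)(M+\varepsilon N)+C_\varepsilon.$$
By Gronwall's lemma, the mean number of blocks at time $1+\log\log n/(c_2(1-\varepsilon))$ is bounded in $n$. By the Markov property, the remaining time until $\sigma_n$ is tight. Since $\varepsilon$ is arbitrary, the upper bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmsites}]
The data determine $\Pi_n$, so $\theta$ and $\kappa$ can be consistently estimated. Let $S_n$ be the number of segregating mutations, and let $R_n$ be the number of those carried by individual 1. Given the tree, $S_n$ is Poisson with mean $\int_0^{\sigma_n}(\mu N+\nu M)\,dt$. By \eqref{lengths}, in probability,
$$\frac{S_n}{\log n}\longrightarrow\zeta:=2\mu+\frac{2\nu c_1}{c_2}.$$
The flag of the lineage of individual 1 is a two-state Markov chain whose law does not depend on $n$. By the ergodic theorem, this lineage accumulates mutations at the asymptotic rate $(\mu c_2+\nu c_1)/(c_1+c_2)$. The variable $R_n$ counts these mutations up to time $\sigma_n$. So Lemma \ref{lemheight} gives, in probability,
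$$\frac{R_n}{\log\log n}\longrightarrow\frac\zeta{2(c_1+c_2)}.$$
We thus have consistent estimators of $\theta$, $\kappa$, $\zeta$ and $\bar c=c_1+c_2$.

Put $p=\nu/(c_2+\nu)\in[0,1)$. From Table \ref{table}, $\theta=2\mu+2c_1p$ and $\kappa^2=(1-p)^2c_1/c_2$. Hence
$$c_1=\frac{\bar c\,\kappa^2}{\kappa^2+(1-p)^2}\qquad\text{and}\qquad\zeta-\theta=\frac{2\bar c\,\kappa^2}{\kappa^2+(1-p)^2}\cdot\frac{p^2}{1-p}.$$
The last expression is continuous in $(p,\kappa,\bar c)$, and it increases strictly from 0 to $\infty$ as $p$ runs over $[0,1)$. So $p$ is a continuous function of $((\zeta-\theta)^+,\kappa,\bar c)$. We then recover $c_1$ from the first formula, and
$$c_2=\bar c-c_1,\qquad\nu=\frac{c_2p}{1-p},\qquad\mu=\frac\theta2-c_1p.$$
Substituting the four estimators in these continuous expressions gives a consistent estimator of $(c_1,c_2,\mu,\nu)$.
\end{proof}

\end{document}
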